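\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\cD{\mathcal{D}}
\def\bR{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\ve{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title{Sharp thresholds and large deviations for the finite-time Lyapunov exponents of the stochastic Chafee--Infante equation}
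\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Chafee--Infante equation on an interval with additive white or coloured noise. Blumenthal, Engel and Neam\c{t}u showed that its pitchfork bifurcations remain visible in the finite-time Lyapunov exponents along the random attractor. We prove that, for every initial condition and every time, the law of the $k$-th exponent has support exactly $(-\infty,\alpha-\lambda_k]$, where $\alpha$ is the bifurcation parameter and $\lambda_k$ is the $k$-th Dirichlet eigenvalue. The exponents satisfy a joint large deviation principle, and their limits are finite, simple and negative. The exponential decay rate of the probability of a positive $k$-th exponent diverges like a power of $\alpha-\lambda_k$ at the bifurcation. We compute the power and the leading constant, and neither depends on $k$.
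\end{abstract}

\section{Introduction}

This paper determines when finite-time instability occurs in the stochastic Chafee--Infante equation, and how likely it is. The equation is posed on $\cO=[0,L]$ and reads
\begin{equation}\label{spde}
\begin{cases}
\rmd u=(\Delta u+\alpha u-u^3)\,\rmd t+\sqrt Q\,\rmd W_t,\\
u(0)=u_0\in H:=L^2(\cO),\qquad u|_{\partial\cO}=0.
\end{cases}
\end{equation}
Here $\alpha\in\bR$, $W$ is a cylindrical Wiener process on $H$, and $Q=(-\Delta)^{-2\beta}$ with $0\le\beta<\frac14$. The case $\beta=0$ is space-time white noise. We write $\varphi^t_\omega$ for the solution map.

Without noise, the zero solution undergoes a pitchfork bifurcation at each eigenvalue $\lambda_k=(\pi k/L)^2$ of $-\Delta$. With noise, the random attractor is a single point $a(\omega)$ for every $\alpha$ \cite{CCLR,BEN}, as it is for the scalar normal form \cite{CF}. For the normal form, Callaway et al.\ \cite{CDLR} recovered the bifurcation from the sign of the \emph{finite-time Lyapunov exponents} (FTLEs). For \eqref{spde} the corresponding quantities are
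\[
\Lambda_k(t)=\frac1t\log\sigma_k(D_{u_0}\varphi^t_\omega),\qquad
V_k(t)=\frac1t\log\|\wedge^kD_{u_0}\varphi^t_\omega\|=\sum_{i=1}^k\Lambda_i(t),
\]
where $\sigma_k$ is the $k$-th singular value.

Our starting point is the work of Blumenthal, Engel and Neam\c{t}u \cite[Theorems A and B]{BEN}. For $0<\beta<\frac14$ and $u_0=a(\omega)$ they proved that $V_k\le\sum_{i\le k}(\alpha-\lambda_i)$. When this bound is positive, they showed that with positive probability $V_k$ stays within any $\delta>0$ of it on a given time interval. They asked for the size of this probability, for a large deviations estimate, and for lower bounds with large initial data \cite[Section 4]{BEN}. Their results also leave open whether $\Lambda_k$ can be positive when $\frac1k\sum_{i\le k}\lambda_i<\alpha\le\lambda_k$, that is, whether it detects the $k$-th bifurcation at the right place.

Several related results have appeared since. For finite-dimensional diffusions, Blessing, Blumenthal, Breden and Engel \cite{BBBE} studied bifurcations through the large deviations of FTLEs, using moment Lyapunov exponents in the sense of Arnold \cite{Arnold}. For SPDEs with small noise near a change of stability, FTLEs and their laws are approximated by those of an amplitude equation \cite{BN,BB}. Gess and Tsatsoulis \cite{GT} proved negativity of the top asymptotic exponent for gradient systems on the circle with small white noise. Blessing, Perkowski and Zhu \cite{BPZ} showed that the top FTLE of the renormalized two-dimensional equation has support $\bR$. To our knowledge, no large deviation principle has been available for the FTLEs of \eqref{spde}.

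\subsubsection*{Statement of results}

Call an initial condition $u_0$ \emph{admissible} if it is independent of $(W_t)_{t\ge0}$ and $\bE e^{K\|u_0\|_H^2}<\infty$ for all $K$. Every deterministic $u_0\in H$ is admissible, and so is $a(\omega)$. Let $e_n(x)=\sqrt{2/L}\,\sin(\pi nx/L)$. Throughout, $\alpha\in\bR$ and $k\ge1$ are arbitrary, and $(X,x_*,w)$ stands for either of the triples
\[
\big(\Lambda_k,\ \alpha-\lambda_k,\ 3e_k^2\big)\qquad\text{or}\qquad
\Big(V_k,\ \sum_{i\le k}(\alpha-\lambda_i),\ 3\sum_{i\le k}e_i^2\Big).
\]
The first result locates every bifurcation of the cascade.

\begin{theoremA}\label{thm:A}\
\begin{enumerate}[(a)]
\item With probability 1, $X(t)<x_*$ for all $t>0$ and all $u_0\in H$.
\item Let $u_0$ be admissible. For every $t>0$ the law of $X(t)$ has support $(-\infty,x_*]$. Moreover, for $\delta>0$ and $0<t_0<T$, with positive probability
\[
\Lambda_j(t)\ge\alpha-\lambda_j-\delta\quad\text{for all }j\le k\text{ and }t\in[t_0,T].
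\]
\end{enumerate}
In particular, $\bP(\Lambda_k(t)>0)>0$ if and only if $\alpha>\lambda_k$.
\end{theoremA}

The second result describes the behaviour for large times.

\begin{theoremA}\label{thm:B}
Let $u_0$ be admissible.
\begin{enumerate}[(a)]
\item As $t\to\infty$, the vector $(\Lambda_1(t),\dots,\Lambda_k(t))$ satisfies a large deviation principle with speed $t$. The rate function is good, convex and independent of $u_0$. It is the Legendre transform of
\[
p\longmapsto\lim_{t\to\infty}\frac1t\log\bE\exp\Big(t\sum_{j\le k}p_j\Lambda_j(t)\Big),
\]
and this limit exists and is finite for all $p\in\bR^k$.
\item The rate function has a unique zero $(\gamma_1,\dots,\gamma_k)$. Almost surely $\Lambda_j(t)\to\gamma_j$, and
\[
0>\gamma_1>\gamma_2>\dots>\gamma_k>-\infty.
\]
\item The rate function $I_X$ of $X(t)$ is finite exactly on $(-\infty,x_*)$. If $x_*>0$, then
\[
\lim_{t\to\infty}\frac1t\log\bP(X(t)>0)=-I_X(0)\in(-\infty,0).
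\]
\end{enumerate}
\end{theoremA}

The third result gives the exact cost of nearly maximal growth. Put
\[
\nu=\frac3{4+4\beta},\qquad\kappa=\frac{3}{1+4\beta},\qquad
c_\beta=\frac{2^\nu\,\Gamma(1-\nu)\,\Gamma(\nu-\frac12)}{12\,\pi^{3/2}},
\]
\[
c_w=c_\beta\int_0^Lw^\nu\,\rmd x,\qquad\mathsf C_X=(1-\nu)\,\nu^\kappa\,c_w^{1+\kappa}.
\]

\begin{theoremA}\label{thm:C}\
\begin{enumerate}[(a)]
\item Let $u_0$ be admissible and $t_0>0$. Uniformly in $t\ge t_0$ and locally uniformly in $\alpha$,
\[
\lim_{\delta\downarrow0}\frac{\delta^\kappa}{t}\log\bP\big(X(t)\ge x_*-\delta\big)=-\mathsf C_X.
\]
\item For $u_0=a(\omega)$ and every $T>0$,
\[
\lim_{\delta\downarrow0}\delta^\kappa\log\bP\big(X(t)\ge x_*-\delta\ \text{ for all }t\in(0,T]\big)=-\mathsf C_X\,T.
\]
\item Locally uniformly in $\alpha$, $I_X(x_*-\delta)\sim\mathsf C_X\delta^{-\kappa}$ as $\delta\downarrow0$. In particular, for every $k$,
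\[
\lim_{t\to\infty}\frac1t\log\bP(\Lambda_k(t)>0)\sim-\frac{\mathsf C_{\Lambda_1}}{(\alpha-\lambda_k)^{\kappa}}\qquad\text{as }\alpha\downarrow\lambda_k.
\]
\end{enumerate}
\end{theoremA}

The events in (b) are those shown to have positive probability in \cite{BEN}. The same constant appears at every bifurcation in (c) because $\int_0^L|e_k|^{2\nu}\rmd x$ does not depend on $k$.

\subsubsection*{Remarks and comments on the proof}

The linearization of \eqref{spde} is a heat equation with the time-dependent potential $3u^2$. There are three main points.
\begin{enumerate}[(a)]
\item For a constant-in-time potential, $\Lambda_k\le\alpha-\lambda_k$ follows from the min-max principle. In general we reflect the potential in time, which turns a singular vector into a Floquet solution, and make an energy estimate on each moving nodal interval. The tool is the zero number \cite{Angenent}, whose use in Floquet theory is classical \cite{CLM}.
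\item By the Karlin--McGregor formula \cite{KM}, every wedge power of the linearization has a positive kernel. This makes $tV_k(t)$ almost additive in time, so that we need no ergodic theory for the projective process. We combine it with a Harnack inequality of Wang's type \cite{Wang} and the subadditive method for large deviations \cite[Chapter 6]{DZ}. For $k=1$, positivity is a familiar route to exponential synchronization; see, e.g., \cite{BS,Rosati}.
\item Near the upper edge, $x_*-X(t)$ is approximately the time average of $\int wu^2\,\rmd x$. Theorem \ref{thm:C} is thus a small ball problem; see \cite{AJM,KKM} for such problems in the supremum norm. The variational formula of \cite{BD} turns it into a control problem which is asymptotically linear-quadratic. The main difficulty is that the approximation fails during large excursions of $u$, when the cubic term is also not negligible.
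\end{enumerate}

\begin{remark}
The bound $\Lambda_k\le\alpha-\lambda_k$ is deterministic and uses only that the derivative of the reaction term is at most $\alpha$. The use of a support theorem in Theorem \ref{thm:A}(b) follows \cite{BPZ}, where it is noted that this approach recovers the first transition of \cite{BEN}.
\end{remark}

\subsubsection*{Structure of the paper}

Section \ref{sec:prelim} collects the probabilistic tools. Section \ref{sec:proofs} proves the three theorems, and Section \ref{sec:outlook} lists what remains open. The a priori estimates are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background and basic properties}

{\bf Notation.} We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H$, and $\|\cdot\|_r$ for the $L^r$ norm. Let $A=-\Delta$, $S(t)=e^{-tA}$, $q_n=\lambda_n^{-2\beta}$ and $f(u)=\alpha u-u^3$. The symbols $\bP_v,\bE_v$ refer to the solution $(u_t)$ with $u_0=v$. Constants $C,c>0$ may change from line to line.

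Let $\cZ_T$ be the Banach space of continuous functions on $[0,T]\times\cO$ that vanish at $t=0$ and on $\partial\cO$. The stochastic convolution $z_t=\int_0^tS(t-s)\sqrt Q\,\rmd W_s$ is a centred Gaussian element of $\cZ_T$ \cite{DPZ}. Its law has full support, because its Cameron--Martin space contains all finite sums $\sum g_n(t)e_n$ with $g_n\in C^1$ and $g_n(0)=0$. By the usual fixed point argument and the maximum principle, for all $u_0\in H$ and $z\in\cZ_T$ the equation
\begin{equation}\label{mild}
u_t=S(t)u_0+\int_0^tS(t-s)f(u_s)\,\rmd s+z_t
\end{equation}
has a unique solution with $\sup_{t\le T}t^{1/4}\|u_t\|_\infty<\infty$, and $z\mapsto u-S(\cdot)u_0$ is a continuous map of $\cZ_T$ into itself. This map is onto, since \eqref{mild} can be solved for $z$. Hence, for fixed $u_0$,
\begin{equation}\label{support}
\text{the law of }u-S(\cdot)u_0\text{ has full support in }\cZ_T.
\end{equation}

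For $0\le B\in L^1(0,T;C(\cO))$, let $U(t,s)=U^B(t,s)$ be the solution operator of $\partial_tv=\Delta v-B_tv$ with Dirichlet conditions. It is a compact contraction for $t>s$, and Duhamel's formula gives
\begin{equation}\label{duhamel}
\|U^B(t,0)-U^{B'}(t,0)\|\le\int_0^t\|B_s-B'_s\|_\infty\,\rmd s.
\end{equation}
If $u,u'$ are two solutions with the same noise, $e^{-\alpha t}(u-u')$ solves this linear equation with potential $u^2+uu'+u'^2$. Letting $u_0'\to u_0$ yields
\[
D_{u_0}\varphi^t_\omega=e^{\alpha t}U^B(t,0),\qquad B_s=3u_s^2.
\]

About the attractor we use only that $a$ is measurable with respect to the past of the noise and that $t\mapsto\varphi^t_\omega(a(\omega))$ is stationary. See \cite[Section 6]{CCLR} for $\beta=0$ and \cite[Section 2]{BEN} for $\beta>0$.

\subsection{Moments and comparison of initial data}

The next two propositions are proved in the Appendix. The first shows in particular that $a$ is admissible.

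\begin{proposition}\label{prop:moments}
Let $K>0$.
\begin{enumerate}[(a)]
\item We have $\sup_{v\in H}\bE_v\exp(K\sup_{1\le s\le2}\|u_s\|_\infty^2)<\infty$. Moreover $|u_s|\le\zeta+S(s)|u_0|$ for $s\le2$, where the random variable $\zeta$ has moments of all orders, bounded locally uniformly in $\alpha$.
\item Let $u_0$ be admissible. If $\cT\subset[0,\infty)$ is a union of $m$ intervals of total length $\ell$, then
\[
\bE\exp\Big(K\int_\cT\|u_s\|_\infty^2\,\rmd s\Big)\le e^{C_K(\ell+m)}.
\]
For $\cT\subset[1,\infty)$, the constant $C_K$ does not depend on $u_0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:harnack}
For each $r>1$ there is $C_r$ such that $\bP_v(\cA)\le C_r\,\bP_{v'}(\cA)^{1/r}$ for all $v,v'\in H$ and all events $\cA$ determined by $(u_s)_{s\ge2}$.
\end{proposition}

It follows that $\bP_v(u_2\in E)-\bP_{v'}(u_2\in E)\le\max\{\frac12,1-(2C_2)^{-2}\}<1$ for all Borel sets $E$. By iteration, for bounded Borel $g$ and with $\osc=\sup-\inf$,
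\begin{equation}\label{mixing}
\osc_{v\in H}\bE_v\,g(u_t)\le Ce^{-ct}\osc g.
\end{equation}

\subsection{Controlled solutions}

A \emph{control} is a predictable $H$-valued process $h$ with $\bE\int_0^t\|h_s\|^2\rmd s<\infty$. Let $u^h$ solve \eqref{spde} with the additional drift $\sqrt Qh$. The variational formula of Budhiraja and Dupuis \cite{BD} states that, for fixed $u_0$ and a bounded Borel functional $\Psi$ of the path on $[0,t]$,
\begin{equation}\label{BD}
-\log\bE e^{-\Psi(u)}=\inf_h\bE\Big[\Psi(u^h)+\frac12\int_0^t\|h_s\|^2\,\rmd s\Big].
\end{equation}
By conditioning and Jensen's inequality, ``$\le$'' also holds for admissible $u_0$. Take $\Psi=b\one_{\cA^c}$ for a set of paths $\cA$, and let $b\uparrow-\log\bP(u\in\cA)$. This gives, whenever $\bP(u^h\in\cA)>0$,
\begin{equation}\label{entropy}
-\log\bP(u\in\cA)\le\frac{\log2+\frac12\bE\int_0^t\|h_s\|^2\,\rmd s}{\bP(u^h\in\cA)}.
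\end{equation}
We also need an energy estimate, again proved in the Appendix.

\begin{lemma}\label{lem:energy}
Let $t_1>0$. There is $C$, locally uniform in $\alpha$, such that for all $u_0\in H$, all $t\ge t_1$ and all controls $h$,
\[
\bE\int_{t_1}^t\big(\|A(u^h_s-z_s)\|^2+\|u^h_s\|_6^6\big)\,\rmd s\le C\,\bE\int_0^t(1+\|h_s\|^2)\,\rmd s.
\]
\end{lemma}

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}\label{sec:proofs}

{\bf Notation.} For a bounded function $B\ge0$ on $\cO$, let $\mu_1(B)<\mu_2(B)<\cdots$ be the eigenvalues of $A+B$. For an interval $J\subset\cO$, let $\mu(J,B)$ be the lowest Dirichlet eigenvalue of $-\Delta+B$ on $J$. We set
\[
\Sigma_k=\sum_{i\le k}\lambda_i,\qquad\varrho_k=\sum_{i\le k}e_i^2,\qquad F_\cK(u)=\int_\cK wu^2\,\rmd x,\qquad F=F_\cO.
\]

\subsection{Proof of Theorem \ref{thm:A}: the range of the FTLEs}

The following pathwise estimate is the basis of Theorems \ref{thm:A} and \ref{thm:C}. Its constants do not depend on $\alpha$, $u_0$ or $t$.

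\begin{proposition}\label{prop:path}\
\begin{enumerate}[(a)]
\item There is $C_0$ such that
\[
x_*-X(t)\le\frac1t\int_0^t\big(F(u_s)+C_0\|u_s\|^4\big)\,\rmd s.
\]
\item For $\ve\in(0,1)$ and compact $\cK\subset\{w>0\}$ there is $c_0>0$ such that
\[
x_*-X(t)\ge\frac{1-\ve}t\int_0^t\min\{F_\cK(u_s),c_0\}\,\rmd s.
\]
\end{enumerate}
\end{proposition}

\subsubsection{Nodal intervals}

Define $\mathfrak L_k(B)=\inf\frac1k\sum_{j=1}^k\mu(J_j,B)$, the infimum being over $k$ disjoint open intervals in $\cO$. Since $\mu(J,B)\ge\pi^2/|J|^2$, convexity gives $\mathfrak L_k(B)\ge\lambda_k$.

\begin{lemma}\label{lem:nodal}
If $0\le B\in L^1(0,t;C(\cO))$, then
\[
\log\sigma_k(U(t,0))\le-\int_0^t\mathfrak L_k(B_s)\,\rmd s\le-\lambda_kt.
\]
\end{lemma}

\begin{proof}
We use Angenent's theorem \cite{Angenent}: a nontrivial solution of $\partial_sv=\Delta v-Bv$ with bounded $B$ and Dirichlet conditions has finitely many zeros in $[0,L]$ at positive times, their number is nonincreasing, and it drops strictly across any time at which a zero is multiple.

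The functional $\mathfrak L_k$ is Lipschitz in the supremum norm. By \eqref{duhamel} we may therefore assume that $B$ is smooth and vanishes near $s=0$ and $s=t$. Write $U=U(t,0)$; we may also assume $\sigma_k(U)>0$. Extend $B$ to an even, $2t$-periodic function of $s$. The period map is then $U^*U$. An eigenfunction of $U^*U$ with eigenvalue $m>0$ generates a solution with $v_{s+2t}=mv_s$. Its number of zeros is periodic and monotone, hence constant. So all its zeros, including $0$ and $L$, are simple at all times.

We claim that some eigenfunction with $m\ge\sigma_k(U)^2$ has at least $k-1$ interior zeros. In the span of the first $k$ eigenfunctions choose $g\ne0$ vanishing at $k-1$ interior points. Each $(U^*U)^{-n}g$ evolves into $g$, so it also has at least $k-1$ interior zeros. After normalization these functions converge to an eigenfunction with $m\ge\sigma_k(U)^2$. The convergence holds in $C^1$, since the span is finite-dimensional. The limit has only simple zeros, and the claim follows.

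The zeros of the corresponding solution $v$ lie on disjoint $2t$-periodic $C^1$ curves. Let $J_1(s),\dots,J_k(s)$ be the first $k$ nodal intervals. As $v_s$ vanishes at their endpoints,
\[
\frac12\frac{\rmd}{\rmd s}\int_{J_j(s)}v_s^2=-\int_{J_j(s)}\big(|\partial_xv_s|^2+B_sv_s^2\big)\le-\mu(J_j(s),B_s)\int_{J_j(s)}v_s^2.
\]
Over one period, each of the integrals $\int_{J_j(s)}v_s^2$ is multiplied by the same factor $m^2$. Hence $\log m\le-\int_0^{2t}\mu(J_j(s),B_s)\,\rmd s$ for every $j$. Averaging over $j$ gives
\[
2\log\sigma_k(U)\le\log m\le-2\int_0^t\mathfrak L_k(B_s)\,\rmd s.\qedhere
\]
\end{proof}

\subsubsection{Positivity on wedge spaces}

The map $v_1\wedge\dots\wedge v_k\mapsto\det(v_i(x_j))$ identifies $\wedge^kH$ isometrically with $L^2(\mathbb W)$, where $\mathbb W=\{0<x_1<\dots<x_k<L\}$. It turns $\wedge^kS(t)$ into the Dirichlet heat semigroup of $\mathbb W$ \cite{KM}, and $\wedge^kU(t,s)$ into the heat flow on $\mathbb W$ with potential $\sum_iB(x_i)$. The ground state is $\psi=|e_1\wedge\dots\wedge e_k|$. On the probability space $(\mathbb W,\psi^2\rmd x)$ consider the operators
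\[
\hat U_k(t,s)=e^{\Sigma_k(t-s)}\,\psi^{-1}\big(\wedge^kU(t,s)\big)\psi.
\]
For $B=0$ they form a symmetric Markov semigroup. Let $(\mathbf x_r)$ be the associated stationary process, with expectation $\mathbf E$. The Feynman--Kac formula gives
\begin{equation}\label{FK}
Z_k(s,t):=\int_{\mathbb W}\big(\hat U_k(t,s)1\big)\,\psi^2\rmd x=\mathbf E\exp\Big(-\int_s^t\sum_{i\le k}B_r(\mathbf x^i_r)\,\rmd r\Big).
\end{equation}

\begin{lemma}\label{lem:wedge}\
\begin{enumerate}[(a)]
\item We have
\[
-\int_0^t(B_s,\varrho_k)\,\rmd s\le\log\|\hat U_k(t,0)\|\le-\int_0^t\sum_{i\le k}(\mu_i(B_s)-\lambda_i)\,\rmd s.
\]
\item There is $\tau_k$, independent of $B$, such that for $t-s\ge\tau_k$ the kernel of $\hat U_k(t,s)$ with respect to $\psi^2\rmd x$ lies between $\frac12\exp(-k\int_s^t\|B_r\|_\infty\rmd r)$ and $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\|\hat U_k(t,0)\|\ge Z_k(0,t)$ and $\mathbf E\sum_iB_s(\mathbf x_s^i)=(B_s,\varrho_k)$. So the lower bound is Jensen's inequality in \eqref{FK}. The upper bound is the classical trace estimate \cite[Chapter V]{Temam}: the logarithmic derivative of the volume spanned by $k$ solutions is minus the trace of $A+B_s$ on their span, and this trace is at least $\sum_{i\le k}\mu_i(B_s)$.

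(b) By the Feynman--Kac formula it suffices to treat $B=0$. Write $e_{\bf i}=e_{i_1}\wedge\dots\wedge e_{i_k}$ for $i_1<\dots<i_k$. The kernel is
\[
1+\sum_{{\bf i}\ne(1,\dots,k)}e^{-(t-s)(\lambda_{i_1}+\dots+\lambda_{i_k}-\Sigma_k)}\,\frac{e_{\bf i}(x)}{\psi(x)}\,\frac{e_{\bf i}(x')}{\psi(x')}.
\]
The quotient $e_n/e_1$ is a polynomial of degree $n-1$ in $y=\cos(\pi x/L)$, bounded by $n$ on $[-1,1]$. Thus $\psi=c\prod_ie_1(x_i)\prod_{i<j}|y_i-y_j|$, and $e_{\bf i}/\psi$ is a fixed constant times a determinant of divided differences, of order less than $k$, of these polynomials. Markov's inequality for derivatives of polynomials gives $|e_{\bf i}/\psi|\le Ci_k^{C}$. Hence the sum tends to zero uniformly as $t-s\to\infty$.
\end{proof}

\begin{proof}[Completing the proof of Proposition \ref{prop:path}]
We have $|(Bv,v)|\le C\|B\|_1\|A^{1/2}v\|^2$, and the $\lambda_i$ are simple. Analytic perturbation theory for forms \cite[Chapter VII, \S4]{Kato} therefore gives, for small $\|B\|_1$,
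\begin{equation}\label{pert}
\mu_i(B)\ge\lambda_i+(B,e_i^2)-C_i\|B\|_1^2.
\end{equation}
Since $\mu_i(B)\ge\lambda_i$, this holds for all $B\ge0$ after enlarging $C_i$. By scaling, $C_i$ does not depend on the length of the interval. Lemma \ref{lem:wedge}(a) now yields
\[
0\le t\big(V_k(t)-k\alpha+\Sigma_k\big)+\int_0^t(B_s,\varrho_k)\,\rmd s\le C\int_0^t\|B_s\|_1^2\,\rmd s.
\]
With $B_s=3u_s^2$, this proves (a) for $V_k$ and for $\Lambda_k=V_k-V_{k-1}$.

For (b), put $\mathfrak m(B)=\mathfrak L_k(B)-\lambda_k$ if $X=\Lambda_k$, and $\mathfrak m(B)=\sum_{i\le k}(\mu_i(B)-\lambda_i)$ if $X=V_k$. The function $\mathfrak m$ is monotone, and the two lemmas give $x_*-X(t)\ge\frac1t\int_0^t\mathfrak m(3u_s^2)\,\rmd s$. We claim that
\begin{equation}\label{firstorder}
\mathfrak m(B)\ge\tfrac13(B,w)-o(\|B\|_1)\qquad\text{as }\|B\|_1\to0.
\end{equation}
For $V_k$ this follows from \eqref{pert}. For $\Lambda_k$, testing with the nodal intervals of $e_k$ gives $\mathfrak L_k(B)\le\lambda_k+C\|B\|_1$. So the infimum may be restricted to families with $\frac1k\sum_j\pi^2/|J_j|^2\le\lambda_k+C\|B\|_1$. By strict convexity, these families converge to the nodal intervals of $e_k$ as $\|B\|_1\to0$. If $e_J$ denotes the normalized Dirichlet ground state of $J$, extended by zero, then $\frac1k\sum_je_{J_j}^2\to e_k^2$ uniformly. Applying \eqref{pert} with $i=1$ on each $J_j$ gives \eqref{firstorder}.

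Finally let $B=3\theta u_s^2\one_\cK$, with $\theta\in[0,1]$ chosen so that $\frac13(B,w)=\min\{F_\cK(u_s),c_0\}$. Then $\|B\|_1\le C(B,w)\le Cc_0$. For small $c_0$ we get $\mathfrak m(3u_s^2)\ge\mathfrak m(B)\ge(1-\ve)\min\{F_\cK(u_s),c_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(a) The function $w$ has finitely many zeros. So Proposition \ref{prop:path}(b) gives $X(t)<x_*$ unless $u$ vanishes identically on $[0,t]$. In that case so does $z$, and almost surely this happens for no $t>0$.

(b) By conditioning we may fix $u_0$. The singular values are positive by Lemma \ref{lem:wedge}(a). Hence, by \eqref{duhamel}, each $\Lambda_j(t)$ is a continuous function of $u-S(\cdot)u_0\in\cZ_T$, uniformly for $t\in[t_0,T]$. By \eqref{support} and connectedness of $\cZ_T$, the support of $X(t)$ is an interval.

Consider the paths $u_s=\theta(s)S(s)u_0+(1-\theta(s))re_1$, where $r\ge0$ and $\theta$ is a continuous cutoff equal to $1$ near $s=0$. They belong to the support in \eqref{support}. As $\supp\theta$ shrinks to $\{0\}$, we have $3u^2\to3r^2e_1^2$ in $L^1(0,T;C(\cO))$. Thus $\Lambda_j(t)\to\alpha-\mu_j(3r^2e_1^2)$ uniformly on $[t_0,T]$. This limit equals $\alpha-\lambda_j$ for $r=0$ and tends to $-\infty$ as $r\to\infty$. Both assertions follow.
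\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(a) and (b): large deviations}

Fix $\tau\ge\max\{2,\tau_1,\dots,\tau_k\}$, give $\bR^k$ the maximum norm, and define
\[
\Xi(t)=\big(\log\|\hat U_j(t,0)\|\big)_{j\le k},\qquad Y(s,t)=\big(\log Z_j(s,t)\big)_{j\le k},\qquad G(\cT)=3k\int_\cT\|u_s\|_\infty^2\,\rmd s.
\]
Since $\Xi_j(t)/t=V_j(t)-j\alpha+\Sigma_j$, the vector of FTLEs is an invertible affine image of $\Xi(t)/t$. It suffices to study the latter. By Lemma \ref{lem:wedge}(a), each $\Xi_j$ is nonincreasing and $|\Xi(t)|\le G([0,t])$.

\begin{lemma}\label{lem:add}
Let $[s_i,t_i]$, $1\le i\le n$, be disjoint subintervals of $[0,t]$. Suppose that their complement $\cT$ consists of $n+1$ intervals, each of length at least $\tau$. Then
\[
\Big|\Xi(t)-\sum_{i=1}^nY(s_i,t_i)\Big|\le\cR:=n+1+G(\cT).
\]
\end{lemma}

\begin{proof}
Factor $\hat U_j(t,0)$ along the subdivision. All factors preserve positivity. Applying Lemma \ref{lem:wedge}(b) on each component of $\cT$ shows that the kernel of the product lies between $2^{-n-1}e^{-G(\cT)}\prod_iZ_j(s_i,t_i)$ and $2^{n+1}\prod_iZ_j(s_i,t_i)$. The same bounds then hold for its norm.
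\end{proof}

\subsubsection*{Proof of (a)}

Let $\pi_T^+(x,\ve)$ and $\pi_T^-(x,\ve)$ be the supremum and infimum over $v\in H$ of $\bP_v(|Y(\tau,T)/T-x|<\ve)$. Set
\[
I(x)=-\lim_{\ve\downarrow0}\limsup_{T\to\infty}\frac1T\log\pi_T^\pm(x,\ve).
\]
Both signs give the same value, by Proposition \ref{prop:harnack} with $r\downarrow1$. The function $I$ is lower semicontinuous. By Lemma \ref{lem:add} and Proposition \ref{prop:moments}(b), every exponential moment of $|\Xi(t)-Y(\tau,t-\tau)|$ is bounded in $t$. Hence
\begin{equation}\label{ldupper}
\lim_{\ve\downarrow0}\limsup_{t\to\infty}\frac1t\log\bP(|\Xi(t)/t-x|<\ve)\le-I(x).
\end{equation}

We prove the lower bound and convexity together. Let $I(x^1),I(x^2)<\infty$ and $\ve\in(0,1)$. Put $\bar x=\frac12(x^1+x^2)$ and $\bar I=\frac12(I(x^1)+I(x^2))$. There are arbitrarily large $T_1,T_2$ with $\pi^-_{T_i}(x^i,\ve)\ge e^{-T_i(I(x^i)+\ve)}$. Starting from time $0$, lay down $\lfloor(t-\tau)/(2T_i)\rfloor$ consecutive blocks of length $T_i$, first for $i=1$ and then for $i=2$. By the Markov property, with probability at least $e^{-t(\bar I+\ve)}$ every block $[s,s+T_i]$ satisfies
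\[
|Y(s+\tau,s+T_i)-T_ix^i|<\ve T_i.
\]
On this event, Lemma \ref{lem:add} gives $|\Xi(t)-t\bar x|\le\ve t+\cR+O(1)$. By Proposition \ref{prop:moments}(b),
\[
\bP(\cR>\ve t)\le\exp\Big(-K\ve t+\frac{C_K\,t}{\min\{T_1,T_2\}}+O(1)\Big),
\]
with $C_K$ independent of $T_1,T_2$. Choose first $K=(\bar I+3)/\ve$ and then $T_1,T_2\ge C_K$. The last probability is then negligible, and
\begin{equation}\label{ldlower}
\liminf_{t\to\infty}\frac1t\log\bP(|\Xi(t)/t-\bar x|<3\ve)\ge-\bar I-\ve.
\end{equation}

For $x^1=x^2$, the bounds \eqref{ldupper} and \eqref{ldlower} give the weak large deviation principle with rate $I$ \cite[Theorem 4.1.11]{DZ}. In general they give $I(\bar x)\le\bar I$, so $I$ is convex. Finally, $\bE e^{K|\Xi(t)|}\le e^{C_K(t+1)}$ for all $K$. This implies exponential tightness, hence the full principle with a good rate function. It also permits the use of Varadhan's lemma for linear functions, which together with convexity gives the Legendre duality \cite[Theorem 4.5.10]{DZ}.\qed

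\subsubsection*{Proof of (b)}

\emph{Unique zero.} As a good rate function, $I$ has a zero. Let $x$ be any zero. Apply Lemma \ref{lem:add} with $n$ blocks of length $T$ and $t=nT+\tau$. Then $\bE e^{\cR}\le e^{C(n+1)}$ with $C$ independent of $T$. For $|\eta|\le\frac12$, the Cauchy--Schwarz and Jensen inequalities and the Markov property give
\[
\bE e^{\eta\Xi_j(t)}\le\Big(\sup_v\bE_ve^{2\eta Y_j(\tau,T)}\Big)^{n/2}e^{C|\eta|(n+1)}.
\]
The left side grows at an exponential rate of at least $\eta x_j$. The exponential moments of $Y(\tau,T)$ are bounded uniformly in $v$. So letting $n\to\infty$, and then $\eta\to0$ from both sides, we obtain
\begin{equation}\label{zero}
\inf_v\bE_vY_j(\tau,T)-C\le Tx_j\le\sup_v\bE_vY_j(\tau,T)+C.
\end{equation}
Let $s=\sqrt T$. By \eqref{FK}, $|Y(\tau,T)-Y(s+\tau,T)|\le G([\tau,s+\tau])$, whose mean is $O(s)$ uniformly in $v$. By \eqref{mixing}, $\osc_v\bE_vY_j(s+\tau,T)\le CTe^{-cs}$. Thus the two outer terms of \eqref{zero} differ by $o(T)$, and $x$ is unique. The Borel--Cantelli lemma gives $\Xi(t)/t\to x$ almost surely along the integers. Monotonicity extends this to real $t$.

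\emph{Negativity.} The function $v\mapsto\bE_v(e_1,u_1)$ is bounded. By \eqref{mixing}, for $t\ge1$,
\[
\int_0^1\bE\big(e_1,D_{re_1}\varphi^t_\omega\,e_1\big)\,\rmd r=\bE\big(e_1,\varphi^t_\omega(e_1)-\varphi^t_\omega(0)\big)\le Ce^{-ct}.
\]
The inner product on the left equals $e^{(\alpha-\lambda_1)t}Z_1(0,t)>0$, computed for $u_0=re_1$. By \eqref{FK} and Lemma \ref{lem:add}, its logarithm divided by $t$ tends to $\gamma_1$ in probability, for every $r$. Fatou's lemma forces $\gamma_1\le-c$.

\emph{Simplicity.} We use Hopf's oscillation argument \cite{Hopf}. Suppose that an operator $\mathsf T$ has a kernel with values in $[m,2]$, and let $g>0$. Each value of $\mathsf Tg'/\mathsf Tg$ is an average of $g'/g$. The averaging measure dominates $m/2$ times the probability measure proportional to $g\psi^2\rmd x$. Hence
\[
\osc(\mathsf Tg'/\mathsf Tg)\le(1-m/2)\osc(g'/g).
\]
Let $g>0$ and $g'\perp g$ be the first two eigenfunctions of $\hat U_k(n\tau,0)^*\hat U_k(n\tau,0)$. The ratio of their eigenvalues is $(\sigma_{k+1}/\sigma_k)^2$, where $\sigma_j=\sigma_j(U(n\tau,0))$. Apply the inequality to the $2n$ factors of duration $\tau$, using Lemma \ref{lem:wedge}(b). This gives
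\[
\Lambda_k(n\tau)-\Lambda_{k+1}(n\tau)\ge\frac1{4n\tau}\sum_{i=0}^{n-1}e^{-G([i\tau,(i+1)\tau])}\ge\frac1{4\tau}e^{-G([0,n\tau])/n}.
\]
Since $\bE G([0,n\tau])\le Cn$, we conclude that $\gamma_k>\gamma_{k+1}$ for every $k$.\qed

\medskip
Part (c) is proved in Section \ref{subsec:end}.

\subsection{Proof of Theorem \ref{thm:C}(a) and (b): the upper edge}

Define a frequency $N$ and a multiplier $p$ by
\[
\delta=\nu c_wN^{-1-4\beta},\qquad p=N^{4+4\beta}.
\]
Then $p\delta=\nu c_wN^3$ and $\mathsf C_X\delta^{-\kappa}=(1-\nu)c_wN^3$. In this subsection all asymptotic notation refers to $N\to\infty$. It is uniform in $t\ge t_0$ and locally uniform in $\alpha$. Constants may depend on a small fixed $\ve>0$ and on the cutoffs chosen for it.

We shall replace $w$ locally by constants $w_j>0$. Let $A_j=(A^2+2pw_jQ)^{1/2}$, with eigenvalues $b_{j,n}=(\lambda_n^2+2pw_jq_n)^{1/2}$.

\begin{lemma}\label{lem:sums}
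Let $(g_n)$ be a sequence with $Lg_n\to g$. Then
\[
N^{-3}\sum_ng_n\Big(\frac{b_{j,n}-\lambda_n}{2},\ \frac{pw_jq_n}{2b_{j,n}},\ \frac{(b_{j,n}-\lambda_n)^2}{4b_{j,n}}\Big)\longrightarrow c_\beta w_j^\nu g\cdot(1,\ \nu,\ 1-\nu).
\]
The contribution of the indices $n\notin[N/M,MN]$ tends to zero as $M\to\infty$, uniformly in $N\ge1$. Moreover,
\begin{equation}\label{smallsums}
\sum_n\frac{b_{j,n}-\lambda_n}{b_{j,n}}\le CN,\qquad\sum_n\Big(\frac{q_n}{b_{j,n}}\Big)^2\le\frac{C\delta^2}{N}.
\end{equation}
\end{lemma}

\begin{proof}
The points $\xi=\sqrt{\lambda_n}/N$ have spacing $\pi/(LN)$, and $b_{j,n}=N^2(\xi^4+2w_j\xi^{-4\beta})^{1/2}$. Each of the three summands is at most $CN^2\min\{\xi^{-2\beta},\xi^{-2}\}$. This bound is decreasing and integrable, so the Riemann sums converge and their tails are uniformly small. The substitution $s=2w_j\xi^{-4-4\beta}$ and an integration by parts give
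\[
\frac1{2\pi}\int_0^\infty\Big(\sqrt{\xi^4+2w_j\xi^{-4\beta}}-\xi^2\Big)\rmd\xi=\frac{(2w_j)^\nu}{12\pi}\int_0^\infty\frac{s^{-\nu}\,\rmd s}{\sqrt{1+s}}=c_\beta w_j^\nu.
\]
This is the first limit. Applying $w_j\,\partial/\partial w_j$ gives the second. The third summand is the difference of the first two. The summands in \eqref{smallsums} are at most $C\min\{1,\xi^{-4}\}$ and $CN^{-4-8\beta}\min\{\xi^{-4\beta},\xi^{-4}\}$ respectively, and $4\beta<1$.
\end{proof}

The lemma applies to $g_n=(\phi,e_n^2)$ for any bounded $\phi$, with $g=\int\phi$.

\begin{lemma}\label{lem:cutoff}
Let $\chi\in C^\infty(\cO)$ be constant near each endpoint, and put $\chi^Q=A^\beta\chi A^{-\beta}$. Then $\chi^Q-\chi$ is compact, and $\|A^\beta[A,\chi]v\|\le C\|A^{\beta+1/2}v\|$.
\end{lemma}

\begin{proof}
The cosine coefficients of $\chi$ decay faster than any power, and $2\cos(\pi mx/L)e_n=e_{n+m}+e_{n-m}$, where $e_{-n}=-e_n$. For $m,n\ge1$,
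\[
\big||n\pm m|^{2\beta}-n^{2\beta}\big|\le m,\qquad|n\pm m|^{2\beta}\,\big|(n\pm m)^2-n^2\big|\le6m^3n^{1+2\beta}.
\]
The first inequality shows that $[A^\beta,\chi]$ is bounded, so $\chi^Q-\chi=[A^\beta,\chi]A^{-\beta}$ is compact (and zero if $\beta=0$). The second gives the stated estimate.
\end{proof}

\subsubsection{Upper bound on the probability}

The bound proved here is uniform over all $u_0\in H$, so we fix $u_0$. Choose finitely many smooth $0\le\chi_j\le1$ with disjoint compact supports in $\{w>0\}$ such that the numbers $w_j=\min_{\supp\chi_j}w$ satisfy
\[
c_\beta\sum_jw_j^\nu\int\chi_j^2>(1-\ve)c_w.
\]
Let $\cK$ be the union of the supports, and take $c_0$ from Proposition \ref{prop:path}(b). Note that $\sum_jw_j\|\chi_ju\|^2\le F_\cK(u)$ and $\|u\|^2_{L^2(\cK)}\le CF_\cK(u)$.

We show that, for large $N$, every control satisfies
\begin{equation}\label{cost}
\mathcal J:=\bE\int_0^t\Big(p\min\{F_\cK(u^h_s),c_0\}+\frac12\|h_s\|^2\Big)\rmd s\ge(1-3\ve)c_wN^3t.
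\end{equation}
Given this, \eqref{BD}, Proposition \ref{prop:path}(b) and Chebyshev's inequality yield
\[
\bP(X(t)\ge x_*-\delta)\le\exp\Big(-c_wN^3t\Big(1-3\ve-\frac\nu{1-\ve}\Big)\Big).
\]
Letting $\ve\downarrow0$ gives the upper bounds in (a) and (b).

To prove \eqref{cost} we may assume $\mathcal J\le c_wN^3t$. Write $u=u^h$ and $t_1=\ve t_0$, and let $\langle g\rangle=(t-t_1)^{-1}\bE\int_{t_1}^tg_s\,\rmd s$. Call a time \emph{good} if $F_\cK(u_s)\le c_0$, and \emph{bad} otherwise. The assumption on $\mathcal J$ and Lemma \ref{lem:energy} give
\begin{equation}\label{apriori}
\big\langle\one_{\rm bad}+F_\cK(u)\one_{\rm good}\big\rangle\le C\delta,\qquad
\big\langle\|h\|^2+\|u\|_6^6+\|A(u-z)\|^2\big\rangle\le CN^3.
\end{equation}

\emph{Step 1: a truncated quadratic form.} Let $\Pi$ be the projection onto the modes $n\in[N/M,MN]$. Define
\[
P_j=Q^{-1}(A_j-A)\Pi,\qquad P=\sum_j\chi_jP_j\chi_j,\qquad\Phi=\tfrac12(u,Pu).
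\]
Then $0\le P_j\le CN^{2+4\beta}$, so $\Phi\le CN^{2+4\beta}F_\cK(u)$. The $P_j$ solve the Riccati equation
\begin{equation}\label{riccati}
AP_j+\tfrac12QP_j^2=pw_j\Pi.
\end{equation}
We have
\[
\tr(QP)=\sum_j\sum_{n\in[N/M,MN]}(b_{j,n}-\lambda_n)\,\|(\chi_j^Q)^*e_n\|^2,
\]
and $L\|(\chi_j^Q)^*e_n\|^2\to\int\chi_j^2$ by Lemma \ref{lem:cutoff}. By Lemma \ref{lem:sums} we can fix $M$ such that $\frac12\tr(QP)\ge(1-\ve)c_wN^3$ for large $N$.

Put $R=N^{3/2}$ and $\vartheta=e^{-\Phi/R}$, so that $\vartheta\Phi\le R$ and $\vartheta\sqrt\Phi\le\sqrt R$. By \eqref{apriori},
\[
\langle1-\vartheta\rangle\le\langle\one_{\rm bad}\rangle+R^{-1}\langle\Phi\one_{\rm good}\rangle\le C\delta+CN/R\to0.
\]
The function $R(1-\vartheta)$ depends on $u$ through finitely many pairings with smooth test functions, so It\^o's formula applies to it. Let $\cD=-Au+f(u)+\sqrt Qh$ be the drift of $u$, understood as a distribution. The drift of $R(1-\vartheta)$ is
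\[
\vartheta\Big((\cD,Pu)+\tfrac12\tr(QP)-\tfrac1{2R}\|\sqrt QPu\|^2\Big).
\]
Since $\|Pu\|^2\le CN^{2+4\beta}\Phi$, the last term contributes $O(N^{2+4\beta})=o(N^3)$, and the martingale part has a bounded integrand. As $0\le R(1-\vartheta)\le R$, averaging gives
\begin{equation}\label{ito}
(1-\ve)c_wN^3\le\big\langle-\vartheta\,(\cD,Pu)\big\rangle+o(N^3).
\end{equation}

\emph{Step 2: bad times.} The covariance of $z_s$ is at most $CA^{-1}$. Therefore
\[
\bE\|\Pi\chi_jAz_s\|^2\le C\sum_{n\le MN}\|A^{1/2}\chi_je_n\|^2\le CN^3.
\]
With \eqref{apriori} this gives $\langle\|\Pi\chi_j\cD\|^2\rangle\le CN^3$. Also $\vartheta\|P_j\chi_ju\|\le CN^{1+2\beta}\sqrt R$. By the Cauchy--Schwarz inequality,
\[
\big\langle\one_{\rm bad}\,\vartheta\,|(\cD,Pu)|\big\rangle\le CN^{1+2\beta}\sqrt R\;N^{3/2}\delta^{1/2}\le CN^{11/4}.
\]

\emph{Step 3: the reaction term at good times.} We have $\vartheta|(\alpha u,Pu)|\le2|\alpha|R$. The function $Pu$ is supported in $\cK$. Since $\|g\|_\infty\le CN^{1/2}\|g\|$ on the range of $\Pi$, we have $\vartheta\|Pu\|_\infty\le CN^{9/4+2\beta}$. H\"older's inequality and \eqref{apriori} give
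\[
\big\langle\one_{\rm good}\|u\|_{L^3(\cK)}^3\big\rangle\le\big\langle\one_{\rm good}\|u\|^2_{L^2(\cK)}\big\rangle^{3/4}\big\langle\|u\|_6^6\big\rangle^{1/4}\le C(\delta N)^{3/4}\le C.
\]
Hence $\langle\one_{\rm good}\,\vartheta\,|(f(u),Pu)|\rangle=o(N^3)$.

\emph{Step 4: the remaining terms at good times.} With $v_j=\chi_ju$,
\[
(Au-\sqrt Qh,Pu)=\sum_j\Big[(v_j,AP_jv_j)-(\Pi\chi_j^Qh,\sqrt QP_jv_j)+(u,[A,\chi_j]P_jv_j)\Big].
\]
By Young's inequality and \eqref{riccati}, the first two terms in the bracket add up to at most $pw_j\|v_j\|^2+\frac12\|\Pi\chi_j^Qh\|^2$. Compactness gives $\|\Pi(\chi_j^Q-\chi_j)\|\to0$, so $\sum_j\|\Pi\chi_j^Qh\|^2\le(1+o(1))\|h\|^2$. The commutator is a first order differential operator with coefficients supported in $\cK$. So the third term is at most $CN^{3+4\beta}F_\cK(u)=o(p)F_\cK(u)$. Altogether,
\[
(Au-\sqrt Qh,Pu)\le(1+o(1))\big(pF_\cK(u)+\tfrac12\|h\|^2\big).
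\]

Inserting Steps 2--4 into \eqref{ito} gives
\[
(1-\ve)c_wN^3\le(1+o(1))\frac{\mathcal J}{t-t_1}+o(N^3).
\]
Since $t-t_1\ge(1-\ve)t$, this proves \eqref{cost}.\qed

\subsubsection{Lower bound on the probability}

Now choose a finite smooth partition of unity $\chi_j\ge0$ on $\cO$, with each $\chi_j$ constant near the endpoints, and constants $w_j>0$ such that
\[
w_j\ge(1+\ve)w\ \text{ on }\supp\chi_j,\qquad c_\beta\sum_jw_j^\nu\int\chi_j\le(1+\ve)c_w.
\]
A fine enough partition allows this, because $\nu<1$. We construct a control for use in \eqref{entropy}.

\emph{Step 1: the control.} Let $s_0=N^{-2}$, and set $h=0$ on $[0,s_0]$. Write $v=u_{s_0}$. By Proposition \ref{prop:moments}(a), all moments of $\sup_{s\le s_0}\|u_s\|$ and of $N^{-1/2}\|v\|_\infty$ are bounded. With $A_0=A$, define
\[
z_j(s)=\int_0^se^{-(s-r)A_j}\sqrt Q\,\rmd W_{s_0+r},\qquad\hat z(s)=\sum_{j\ge1}\chi_jz_j(s).
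\]
We prescribe
\[
u^h_{s_0+s}=(1-s/s_0)_+\,S(s)v+\hat z(s),\qquad s\ge0.
\]
Since $\sum_j\chi_j=1$ and $\sum_j[A,\chi_j]=0$, this is the controlled solution for
\begin{equation}\label{control}
h_{s_0+s}=-\sum_j\chi_j^Qh_j+\sum_jA^\beta[A,\chi_j](z_j-z_0)-\frac{\one_{s<s_0}}{s_0}A^\beta S(s)v-A^\beta f(u^h_{s_0+s}),
\end{equation}
where $h_j=A^\beta(A_j-A)z_j$ and the sums run over $j\ge1$.

\emph{Step 2: its cost.} The Fourier coefficients of $z_j(s)$ are independent and centred, with variances at most $q_n/(2b_{j,n})$. Those of $h_j$ therefore have variances at most $(b_{j,n}-\lambda_n)^2/(2b_{j,n})$. As $\|(\chi_j^Q-\chi_j)e_n\|\to0$, Lemma \ref{lem:sums} gives $\bE\|(\chi_j^Q-\chi_j)h_j\|^2=o(N^3)$. By convexity and the same lemma,
\[
\frac12\bE\Big\|\sum_j\chi_jh_j\Big\|^2\le\sum_{j,n}\frac{(b_{j,n}-\lambda_n)^2}{4b_{j,n}}(\chi_j,e_n^2)\le(1+\ve+o(1))(1-\nu)c_wN^3.
\]

The other three terms of \eqref{control} are negligible. For the second, use Lemma \ref{lem:cutoff} and
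\[
\bE\|A^{\beta+1/2}(z_j-z_0)\|^2\le\sum_n\lambda_n\int_0^\infty\big(e^{-2\lambda_nr}-e^{-2b_{j,n}r}\big)\rmd r=\sum_n\frac{b_{j,n}-\lambda_n}{2b_{j,n}}\le CN.
\]
The third has total cost at most $Cs_0^{-1-2\beta}=CN^{2+4\beta}=o(N^3)$.

For the fourth, recall that when $0<\beta<\frac14$ the norm $\|A^\beta\cdot\|$ is equivalent to the Sobolev--Slobodeckij norm of order $2\beta$. Hence $\|A^\beta f(u)\|\le C(1+\|u\|_\infty^2)\|A^\beta u\|$, which also holds for $\beta=0$. The covariance of $z_j(s)$ is at most $\frac12QA^{-1}$. By Anderson's inequality, all moments of $\|\hat z(s)\|_\infty$ and $\|A^\beta\hat z(s)\|$ are bounded uniformly in $s$ and $N$. So the fourth term has second moment at most $C$ for $s\ge s_0$, and at most $CN^2s^{-2\beta}$ for $s<s_0$. Its total cost is $O(t+N^{4\beta})$. We conclude that
\begin{equation}\label{hcost}
\frac12\bE\int_0^t\|h_s\|^2\,\rmd s\le(1+\ve+o(1))(1-\nu)c_wN^3t.
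\end{equation}

\emph{Step 3: proof of (a).} By convexity, $F(\hat z(s))\le\hat F_s:=\sum_j\int w\chi_jz_j(s)^2$. Lemma \ref{lem:sums} gives
\[
\bE\hat F_s\le(1+o(1))\frac{\nu c_\beta N^3}{p}\sum_jw_j^{\nu-1}\int w\chi_j\le(1+o(1))(1+\ve)^{\nu-1}\delta,
\]
and likewise $\bE\|\hat z(s)\|^2\le C\delta$. Gaussianity and \eqref{smallsums} give $\bE\|\hat z(s)\|^4\le C\delta^2$ and $\operatorname{Var}\hat F_s\le C\delta^2/N$. Define $\eta>0$ by $1-3\eta=(1+\ve)^{\nu-1}$, and put
\[
\Theta_s=\delta^{-1}\big(F(u^h_s)+C_0\|u^h_s\|^4\big),\qquad E_s=(\Theta_{2s_0+s}-1+2\eta)_+.
\]
For large $N$ we have shown that
\begin{equation}\label{excess}
\sup_{s\ge0}\bE E_s\le CN^{-1/2},\qquad\bE\int_0^{2s_0}\Theta_s\,\rmd s\le Cs_0/\delta=o(1).
\end{equation}
By Markov's inequality, $\frac1t\int_0^t\Theta_s\,\rmd s\le1$ with probability tending to one. Now \eqref{entropy}, \eqref{hcost} and Proposition \ref{prop:path}(a) give
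\[
-\log\bP(X(t)\ge x_*-\delta)\le(1+\ve+o(1))(1-\nu)c_wN^3t.
\]
Letting $\ve\downarrow0$ completes the proof of (a).

\emph{Step 4: proof of (b).} Let $u_0=a$. By stationarity we may shift the time window to $[2s_0,2s_0+T]$. By the argument of Step 3, it suffices to show that with probability tending to one
\begin{equation}\label{alltimes}
\frac1t\int_0^t\Theta_{2s_0+s}\,\rmd s\le1\qquad\text{for all }t\in(0,T].
\end{equation}
Let $s_1=N^{-12}$. By \eqref{excess},
\[
\bE\sup_{s_1\le t\le T}\frac1t\int_0^tE_s\,\rmd s\le\int_0^T\frac{\bE E_s}{\max\{s,s_1\}}\,\rmd s=O(N^{-1/2}\log N).
\]
This settles $t\ge s_1$. For smaller $t$, note that uniformly in $N$,
\[
\bE\|z_j(s)-z_j(s')\|^2\le\sum_nq_n\min\{|s-s'|,\lambda_n^{-1}\}\le C|s-s'|^{1/2}.
\]
Gaussianity and Kolmogorov's criterion give $\bE\sup_{s\le s_1}\|\hat z(s_0+s)-\hat z(s_0)\|^2\le Cs_1^{1/4}=o(\delta)$. Hence $\sup_{s\le s_1}|\Theta_{2s_0+s}-\Theta_{2s_0}|\to0$ in probability. By \eqref{excess}, $\Theta_{2s_0}\le1-\eta$ with probability tending to one. This proves \eqref{alltimes}.\qed

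\subsection{Completing the proofs of Theorems \ref{thm:B} and \ref{thm:C}}\label{subsec:end}

By the contraction principle, $X(t)$ satisfies a large deviation principle. Its rate function $I_X$ is good and convex, and has a unique zero, which is negative. Apply Theorem \ref{thm:C}(a) with $u_0=0$ and let $t\to\infty$. As $\delta\downarrow0$, locally uniformly in $\alpha$,
\[
\inf_{x\ge x_*-\delta}I_X(x)\le(\mathsf C_X+o(1))\delta^{-\kappa},\qquad
\inf_{x>x_*-\delta}I_X(x)\ge(\mathsf C_X-o(1))\delta^{-\kappa}.
\]
The second bound shows that $I_X=\infty$ on $[x_*,\infty)$, and that the zero lies to the left of $x_*-\delta$ for small $\delta$. To the right of its zero, $I_X$ is nondecreasing. The two bounds therefore give Theorem \ref{thm:C}(c).

Next we show that $I_X$ is finite at arbitrarily negative points. Let $b>0$. Theorem \ref{thm:A}(b), applied from time $2$, gives $\bP_0(\|U(3,2)\|<e^{-3b})>0$. By Proposition \ref{prop:harnack}, the probability of this event is at least some $c>0$ for every initial condition. Since the $U(t,s)$ are contractions, the Markov property yields
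\[
\bP(\Lambda_1(3n)\le\alpha-b)\ge c^n.
\]
As $\Lambda_k\le\Lambda_1$ and $V_k\le k\Lambda_1$, the claim follows from the large deviation upper bound.

By convexity, $I_X$ is finite and continuous on $(-\infty,x_*)$. If $x_*>0$, its infima over $(0,\infty)$ and $[0,\infty)$ both equal $I_X(0)>0$. This proves Theorem \ref{thm:B}(c).\qed

\section{Outlook}\label{sec:outlook}

The results above answer the questions of \cite{BEN} on quantitative estimates and on arbitrary initial data, for the whole range of noise considered there and for white noise. The following problems are not settled here.

\medskip\noindent{\bf Finer properties of the rate function.}
We have not shown that the rate function is strictly convex or that its Legendre transform is analytic. We have also determined the effective domain only for the marginals $\Lambda_k$ and $V_k$, and not for the joint law.

\medskip\noindent{\bf Other noises.}
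Theorem \ref{thm:B} uses nondegeneracy of the noise through Proposition \ref{prop:harnack}, and our proof of Theorem \ref{thm:C} uses $\beta<\frac14$ in several error terms. The constant $c_\beta$ diverges as $\beta\uparrow\frac12$, which suggests different critical behaviour for smoother noise.

\medskip\noindent{\bf Other models.}
Lemmas \ref{lem:nodal} and \ref{lem:wedge} rely on the equation being scalar, of second order and one-dimensional. The higher exponents of other models require different ideas.

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{prop:moments}}

For $m>0$ let $z^m_s=\int_0^se^{-m(s-r)}S(s-r)\sqrt Q\,\rmd W_r$ and $\zeta_m=\sup_{s\le2}\|z^m_s\|_\infty$. The variance of $z_s^m(x)$ is at most $L^{-1}\sum_nq_n/(\lambda_n+m)$, which tends to zero as $m\to\infty$. By Gaussian concentration, for any given $K'$ we have $\bE e^{K'\zeta_m^2}<\infty$ once $m$ is large.

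The function $y=u-z^m$ solves $\partial_sy=\Delta y+f(y+z^m)+mz^m$. Put $r_m=2\zeta_m+(24|\alpha|+8m)^{1/2}$. For $y\ge r_m$,
\[
f(y+z^m)+mz^m\le-\frac{y^3}8+\frac{3|\alpha|+m}{2}\,y\le-\frac{y^3}{16}.
\]
So $r_m+(8/s)^{1/2}$ and $r_m+S(s)|u_0|$ are supersolutions. The same holds for the equation of $-y$. The comparison principle, applied first to smooth data and then by approximation, gives
\[
|u_s|\le\zeta_m+r_m+\min\big\{(8/s)^{1/2},\,S(s)|u_0|\big\},\qquad0<s\le2.
\]
Taking $m$ large proves (a). Since $\|S(s)|u_0|\|_\infty\le s^{-1/4}\|u_0\|$, it also shows that $\int_0^1\|u_s\|_\infty^2\rmd s$ has exponential moments of all orders for admissible $u_0$.

For (b), cover $\cT$ by at most $\ell+2m$ intervals $[n,n+1]$ with integer $n$, where $m$ is again the number of intervals in $\cT$. By H\"older's inequality we may treat separately $n=0$, odd $n$, and even $n\ge2$. The case $n=0$ has just been dealt with. In the other two cases, condition successively at the times $n-1$ and use (a).\qed

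\subsection{Proof of Proposition \ref{prop:harnack}}

We use coupling by change of measure, as in \cite{Wang}. Let $u$ start from $x\in H$. Let $u'$ start from $x'\in H$, with the same noise and the additional drift $d_s=(u_s-u'_s)/(1-s)$ on $[0,1)$. Then
\[
\partial_sd=\Delta d+(\alpha-u^2-uu'-u'^2)\,d,\qquad d_0=x-x'.
\]
The energy estimate gives the deterministic bound
\[
\sup_{s<1}\|d_s\|^2+\int_0^1\|A^{1/2}d_s\|^2\,\rmd s\le C\|x-x'\|^2.
\]
Thus $u'$ is the controlled solution for $h=A^\beta d\,\one_{[0,1)}$, it agrees with $u$ from time $1$ on, and $\int_0^1\|h\|^2\rmd s\le C\|x-x'\|^2$.

Let $\mathcal E=\exp(-\int_0^1(h,\rmd W)-\frac12\int_0^1\|h\|^2\rmd s)$, and let $\cA'$ be an event determined by the path after time $1$. Girsanov's theorem gives $\bP_{x'}(\cA')=\bE[\mathcal E\one_{\cA'}(u)]$. By H\"older's inequality,
\[
\bP_x(\cA')\le\bP_{x'}(\cA')^{1/r}\big(\bE\,\mathcal E^{-1/(r-1)}\big)^{1-1/r}\le\bP_{x'}(\cA')^{1/r}e^{K_r\|x-x'\|^2}.
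\]
Take for $\cA'$ the event $\cA$ shifted by one unit of time. Integrate $x$ and $x'$ independently against the laws of $u_1$ under $\bP_v$ and $\bP_{v'}$. H\"older's inequality and Proposition \ref{prop:moments}(a) conclude the proof.\qed

\subsection{Proof of Lemma \ref{lem:energy}}

Let $y=u^h-z$ and $g=1+\|h\|^2+\|z\|_6^6$. Test the equation $\partial_sy=-Ay+f(y+z)+\sqrt Qh$ with $y$, $y^3$ and $Ay$. Young's inequality gives, for $s>0$,
\begin{align*}
\frac{\rmd}{\rmd s}\|y\|^2+\|A^{1/2}y\|^2+\|y\|_4^4&\le Cg,\\
\frac{\rmd}{\rmd s}\|y\|_4^4+\|y\|_6^6&\le Cg,\\
\frac{\rmd}{\rmd s}\|A^{1/2}y\|^2+\|Ay\|^2&\le C\|y\|_6^6+Cg.
\end{align*}
Since $\|y\|_4^4\ge\|y\|^4/L$, the first inequality implies $\|y_s\|^2\le L/s+C\int_0^sg$, whatever $u_0$ is. Integrating it over $[t_1/2,t_1]$, we find a time in this interval at which $\|A^{1/2}y\|^2+\|y\|_4^4\le C\int_0^tg$. Integrate the second inequality, and then the third, from that time to $t$. This gives
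\[
\int_{t_1}^t\big(\|Ay\|^2+\|y\|_6^6\big)\,\rmd s\le C\int_0^tg\,\rmd s.
\]
The lemma follows because $\sup_s\bE\|z_s\|_6^6<\infty$.\qed

\begin{thebibliography}{99}
\small
\bibitem{Angenent} S.~Angenent. The zero set of a solution of a parabolic equation. \emph{J. Reine Angew. Math.}, 390:79--96, 1988.
\bibitem{Arnold} L.~Arnold. A formula connecting sample and moment stability of linear stochastic systems. \emph{SIAM J. Appl. Math.}, 44:793--802, 1984.
\bibitem{AJM} S.~Athreya, M.~Joseph and C.~Mueller. Small ball probabilities and a support theorem for the stochastic heat equation. arXiv:2006.07978.
\bibitem{BB} A.~Blessing and D.~Bl\"omker. Convergence of the laws of finite-time Lyapunov exponents for stochastic partial differential equations in truncated Wasserstein distances. arXiv:2612.07717.
\bibitem{BBBE} A.~Blessing, A.~Blumenthal, M.~Breden and M.~Engel. Detecting random bifurcations via rigorous enclosures of large deviations rate functions. arXiv:2408.12556.
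\bibitem{BPZ} A.~Blessing, N.~Perkowski and C.~Zhu. Renormalization destroys a finite time bifurcation in the $\Phi^4_2$ equation. arXiv:2602.08460.
\bibitem{BN} D.~Bl\"omker and A.~Neam\c{t}u. Bifurcation theory for SPDEs: finite-time Lyapunov exponents and amplitude equations. arXiv:2301.06504.
\bibitem{BEN} A.~Blumenthal, M.~Engel and A.~Neam\c{t}u. On the pitchfork bifurcation for the Chafee--Infante equation with additive noise. \emph{Probab. Theory Related Fields}, 187:603--627, 2023. arXiv:2108.11073.
\bibitem{BD} A.~Budhiraja and P.~Dupuis. A variational representation for positive functionals of infinite dimensional Brownian motion. \emph{Probab. Math. Statist.}, 20:39--61, 2000.
\bibitem{BS} O.~Butkovsky and M.~Scheutzow. Couplings via comparison principle and exponential ergodicity of SPDEs in the hypoelliptic setting. \emph{Comm. Math. Phys.}, 379:1001--1034, 2020.
\bibitem{CDLR} M.~Callaway, T.~S.~Doan, J.~S.~W.~Lamb and M.~Rasmussen. The dichotomy spectrum for random dynamical systems and pitchfork bifurcations with additive noise. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:1548--1574, 2017.
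\bibitem{CCLR} T.~Caraballo, H.~Crauel, J.~A.~Langa and J.~C.~Robinson. The effect of noise on the Chafee--Infante equation: a nonlinear case study. \emph{Proc. Amer. Math. Soc.}, 135:373--382, 2007.
\bibitem{CLM} S.-N.~Chow, K.~Lu and J.~Mallet-Paret. Floquet bundles for scalar parabolic equations. \emph{Arch. Rational Mech. Anal.}, 129:245--304, 1995.
\bibitem{CF} H.~Crauel and F.~Flandoli. Additive noise destroys a pitchfork bifurcation. \emph{J. Dynam. Differential Equations}, 10:259--274, 1998.
\bibitem{DPZ} G.~Da Prato and J.~Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. Cambridge University Press, 1992.
\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.
\bibitem{GT} B.~Gess and P.~Tsatsoulis. Lyapunov exponents and synchronisation by noise for systems of SPDEs. arXiv:2207.09820.
\bibitem{Hopf} E.~Hopf. An inequality for positive linear integral operators. \emph{J. Math. Mech.}, 12:683--692, 1963.
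\bibitem{KM} S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.}, 9:1141--1164, 1959.
\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Second edition, Springer, 1976.
\bibitem{KKM} D.~Khoshnevisan, K.~Kim and C.~Mueller. Small-ball constants, and exceptional flat points of SPDEs. arXiv:2312.05789.
\bibitem{Rosati} T.~Rosati. Synchronization for KPZ. \emph{Stoch. Dyn.}, 22, 2022.
\bibitem{Temam} R.~Temam. \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}. Second edition, Springer, 1997.
\bibitem{Wang} F.-Y.~Wang. Harnack inequality and applications for stochastic generalized porous media equations. \emph{Ann. Probab.}, 35:1333--1350, 2007.
\end{thebibliography}

\end{document}
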